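\documentclass[preprint,prb,aps,amssymb]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Exact amplitudes of the logarithmic corrections in
2D randomly diluted and random-bond $\pm J$ Ising models}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Quenched disorder adds universal logarithmic corrections to the critical
behavior of two-dimensional Ising ferromagnets. Their finite-size amplitudes
have so far been fitted to Monte Carlo data. We compute the leading ones by
conformal perturbation theory on the torus. The relative variance of the
susceptibility behaves as $0.228919/\ln L$, with a constant given in closed
form. At fixed $\xi/L$ the first-order corrections to the Binder cumulant and
to the susceptibility vanish, and the specific heat obeys a parameter-free
relation. We also determine which irrelevant operators couple to disorder, and
show that the leading power correction is of relative order $1/L$. These
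results are compared with published Monte Carlo data.
\end{abstract}

\maketitle

\section{Introduction and summary}

Two-dimensional (2D) Ising ferromagnets with quenched impurities are the
standard example of a critical point at which disorder is marginal.
Renormalization-group (RG) analyses \cite{DD,Shalaev,Shankar,Ludwig,DPP} show
that the pure fixed point remains stable. Disorder is described by a coupling
$g$ that obeys
\begin{equation}
\frac{dg}{dl}=-g^2+\frac12 g^3+\cdots ,
\label{flow}
\end{equation}
so that $g\simeq 1/\ln L$ at the scale $l=\ln L$ of a lattice of size $L$.
Simulations support this picture, see, e.g., Refs.~\onlinecite{KRL,Kagome},
and it has been applied to the sample-to-sample fluctuations of the
energy.\cite{DHDW,Agrawal} For weak ferromagnetic bond disorder, recent
preprints \cite{OAI} prove that interfaces converge to SLE$_3$ and, under
stated assumptions, a logarithmic law for the second moment of the spin
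correlation.

The closest earlier work is the finite-size scaling (FSS) study of Hasenbusch,
Parisen Toldin, Pelissetto, and Vicari.\cite{HPPV} They showed that the
logarithmic corrections are universal functions of $g$, and tested this by
Monte Carlo (MC) simulations. The functions themselves were not computed. For
the relative variance of the susceptibility, $U_{22}\simeq C_{22,1}\,g$, their
fits gave $C_{22,1}=0.28(5)$. At fixed $R_\xi=\xi/L$ the data suggested that
the Binder cumulant $U_4$ and the susceptibility $\chi$ have no term linear in
$g$, which was left unexplained. The fitted cubic coefficient of
Eq.~(\ref{flow}) had the wrong sign. They also asked whether disorder couples
only to the operators of the energy family. To our knowledge, later work has
not computed these amplitudes.

In this paper we address all four points. On a periodic $L\times L$ lattice at
the critical point we obtain
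\begin{eqnarray}
&&U_{22}=C_{22,1}\,g+O(g^2),\qquad C_{22,1}=0.228919,\label{m1}\\
&&\chi=c\,L^{7/4}\left[1-0.13196\,g+O(g^2)\right],\label{m2}\\
&&R_\xi=R_{\rm Is}-0.1707\,g+O(g^2),\label{m3}
\end{eqnarray}
where $R_{\rm Is}$ is the pure Ising value. The constants in Eqs.~(\ref{m1})
and (\ref{m2}) are given in closed form, and that in Eq.~(\ref{m3}) as an
explicit integral. At fixed $R_\xi=R_{\rm Is}$, Eq.~(\ref{m1}) still holds,
while the linear terms in $U_4$ and $\chi$ vanish identically. The specific
heat $C_h$ and the slope $R'_\xi=dR_\xi/d\beta$ then satisfy
\begin{equation}
\frac{dC_h}{d\ln L}=K\left(\frac{R_\xi'}{L}\right)^2\left[1+O(g^2)\right],
\qquad K=1.305(1).
\label{m4}
\end{equation}
We give a general formula for the terms of order $g^2$ and evaluate it for
ratios of partition functions, though not for $U_4$ or $\chi$.

We also analyze the irrelevant operators. A pure Ising operator made of $k$
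holomorphic and $\bar k$ antiholomorphic fermions acquires the factor
$(\ln L)^{-k\bar k/2}$, whereas the spin family acquires none. The question of
Ref.~\onlinecite{HPPV} thus has a negative answer, since $T\bar T$ belongs to
the identity family and has $k=\bar k=2$. Moreover, disorder introduces
operators with correction exponent $\omega=1$, rather than the $\omega=2$ of
the pure model, so that
\begin{equation}
U_{22}=C_{22,1}\,g\left[1+O(g)+\frac{A}{L}+\cdots\right]
\label{m5}
\end{equation}
with a model-dependent $A$. Once this term is included, the MC data are
compatible with Eq.~(\ref{flow}).

Our derivations are field-theoretical. Like Ref.~\onlinecite{HPPV}, they assume
that the lattice model flows to the Ising fixed point according to
Eq.~(\ref{flow}). We report no new simulations.

Section~\ref{models} fixes the notation. Section~\ref{RG} derives the FSS
functions and the power corrections. The amplitudes are evaluated in
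Sec.~\ref{amp} and compared with the data of Ref.~\onlinecite{HPPV} in
Sec.~\ref{MC}.

\section{Randomly site-diluted and random-bond $\pm J$ Ising models}
\label{models}

\subsection{The models}

Both models have the square-lattice Hamiltonian
${\cal H}=-\sum_{\langle xy\rangle}J_{xy}\sigma_x\sigma_y$. In the randomly
site-diluted Ising model (RSIM), $J_{xy}=\rho_x\rho_y$, where the $\rho_x$ are
independent and equal 1 with probability $p$ and 0 otherwise. In the $\pm J$
model the $J_{xy}$ are independent and equal $+1$ with probability $p$ and $-1$
otherwise. We consider the ferromagnetic transition line that starts at the
pure critical point $\beta_{\rm Is}$, excluding its percolation or Nishimori
end point.

\subsection{Observables}

Angular brackets denote thermal averages and square brackets disorder averages.
Let $G$ be the averaged two-point function, $\widetilde G_{\bf j}$ its Fourier
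transform at momentum $2\pi{\bf j}/L$, and
$\mu_k=\langle(\sum_x\sigma_x)^k\rangle$. In the scaling limit,
\begin{equation}
\chi=\widetilde G_{\bf 0},\qquad
R_\xi^2=\frac{\chi/\widetilde G_{(1,0)}-1}{4\pi^2},\qquad
U_4=\frac{[\mu_4]}{[\mu_2]^2},\qquad
U_{22}=\frac{[\mu_2^2]}{[\mu_2]^2}-1 .
\end{equation}
The specific heat is $C_h=L^{-2}\partial_\beta^2[\ln Z]$. For the critical pure
model on the unit torus, with $G\simeq r^{-1/4}$ at short distance, Salas and
Sokal \cite{SS} found by numerical integration
\begin{equation}
\chi=1.55243295,\qquad \widetilde G_{(1,0)}=0.04656745,\qquad
R_{\rm Is}=0.90504883 .
\label{SSval}
\end{equation}

\section{Renormalization-group flow and finite-size scaling}
\label{RG}

\subsection{Normalization of the disorder coupling}

The scaling limit is described by $n\to0$ critical Ising replicas with the
additional weight \cite{Ludwig,DPP}
\begin{equation}
\exp\int d^2x\left(\frac{m}{2\pi}\Phi_1+\frac{g}{8\pi}\Phi_2\right),\qquad
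\Phi_q=\sum_{a_1,\dots,a_q\ {\rm distinct}}
\varepsilon_{a_1}\cdots\varepsilon_{a_q}.
\label{action}
\end{equation}
The energy operator is normalized by
$\langle\varepsilon\varepsilon\rangle=r^{-2}$ and
$\sigma\times\sigma=r^{-1/4}(1+\frac12 r\varepsilon+\cdots)$. The ordered phase
is $m>0$, and $m=4(\beta-\beta_{\rm Is})$ in the pure lattice model. The term
$\Phi_2$ represents a random mass $m(x)$ with covariance $\pi g\,\delta(x-y)$.

Suppose that $\Phi_2(z){\cal O}(0)$ contains $b\,{\cal O}(0)/|z|^2$. To one
loop, the coupling $u$ of ${\cal O}$, of RG dimension $y$, then
obeys \cite{Cardy}
\begin{equation}
\frac{du}{dl}=\left(y+\frac{b}{4}\,g\right)u,\qquad u\sim L^{y}g^{-b/4}.
\label{oneloop}
\end{equation}
The operator $\Phi_2$ acts on $\Phi_q$ by moving one of the $q$ factors to one
of the $n-q$ empty replicas, so $b=2q(n-q)$. For $q=1$ this gives
$du_t/dl=(1-g/2)u_t$, and for $q=2$ the linearization of $dg/dl=-g^2$. Thus $g$
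is normalized as in Eq.~(\ref{flow}) and in Ref.~\onlinecite{HPPV}.

\subsection{Finite-size scaling to second order in the disorder}
\label{fss}

We measure lengths in units of $L$. Let $W=\ln Z$, and let $f$ be a thermal
average, both regarded as functionals of $m(x)$. Subscripts denote functional
derivatives, repeated subscripts are integrated over the torus, and
$\nabla^2f=f_{xx}$. A dot denotes the derivative with respect to a uniform $m$
in the pure model.

The disorder average is the operator $\exp(\frac12\pi g\nabla^2)$. Since
$\Phi_2$ has no term with equal replica indices, $\nabla^2Z=\nabla^2(Zf)=0$.
(The lattice counterpart is that $Z$ and $Zf$ are, up to a common factor,
affine in each $\tanh\beta J_{xy}$.) It follows that
\begin{equation}
\nabla^2W=-W_xW_x,\qquad \nabla^2f=-2W_xf_x .
\end{equation}
Applying $\nabla^2$ again and using both identities gives
\begin{equation}
\tfrac14\nabla^4f=-W_{xy}f_{xy}+2W_xW_{xy}f_y+W_xW_yf_{xy}.
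\end{equation}
We evaluate these expressions at uniform $m$. Translation invariance gives
$W_x=\dot W$ and $\int d^2x\,W_{xy}=\ddot W$. Every term except $W_{xy}f_{xy}$
is then part of the Taylor expansion of $f$ at a shifted mass:
\begin{eqnarray}
&&[f]=f(\bar m)-\tfrac12\pi^2g^2\,Q[f]+O(g^3),\qquad Q[f]\equiv W_{xy}f_{xy},
\label{master}\\
&&\bar m=m-\pi g\,\dot W(\bar m).\label{mbar}
\end{eqnarray}
Similarly,
\begin{equation}
[W]=W-\tfrac12\pi g\,\dot W^2+O(g^2),\qquad
[f^2]-[f]^2=\pi g\,\dot f^{\,2}+O(g^2).
\label{var}
\end{equation}
The second equation holds for translation-invariant observables, for which
$f_x=\dot f$. That such variances are proportional to the running disorder
coupling is due to Aharony and Harris,\cite{AH} and their interpretation as a
sample-dependent temperature shift to Wiseman and Domany.\cite{WD}

The cutoff dependence is that required by the RG. The function $\dot W$
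contains $(m/2\pi)\ln L$, which renormalizes $m$ as in Eq.~(\ref{oneloop}). At
$m=0$ and $x\to y$, we have $W_{xy}\simeq(2\pi|x-y|)^{-2}$, and the angular
average of $f_{xy}$ tends to $-2W_xf_x$. Hence $Q[f]$ contains
$-\dot W\dot f\,\ln L/\pi$. Together with the logarithm in Eq.~(\ref{mbar}),
this replaces $g$ by $g-g^2\ln L$ in the first-order term. The neighborhood of
a spin insertion gives no logarithm, because the anomalous dimension of
$\sigma$ starts at order $g^3$.\cite{DPP} It gives only a factor $1+O(g^2)$,
which cancels in $R_\xi$ and $U_4$. The universal scaling functions are
therefore obtained by replacing $g$ with the running coupling.

The critical point is $m=0$, by duality. We define three constants of the
critical pure model on the torus,
\begin{equation}
\varepsilon_0=\langle\varepsilon\rangle=2\pi\dot W,\qquad
\kappa=\dot\chi/\chi,\qquad \lambda=\dot R_\xi .
\end{equation}
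Then $\bar m=-\varepsilon_0g/2+O(g^2)$, and to first order
\begin{equation}
U_{22}=\pi\kappa^2g,\qquad
\chi\propto L^{7/4}\left(1-\tfrac12\varepsilon_0\kappa\,g\right),\qquad
R_\xi=R_{\rm Is}-\tfrac12\varepsilon_0\lambda\,g .
\label{first}
\end{equation}

\subsection{Finite-size scaling at a fixed phenomenological coupling}

To first order, all thermal averages depend on disorder only through the same
$\bar m$. Fixing $R_\xi=R_{\rm Is}$ sets $\bar m=O(g^2)$. Thus $U_4$ and
$\chi L^{-7/4}$ have no correction linear in $g$, as the data of
Ref.~\onlinecite{HPPV} suggested. The leading term of $U_{22}$ is unchanged.

More generally, let $R_1$ and $R_2$ be RG-invariant functions of averages
$[f]$, with $Q$ extended to them by the chain rule. If $R_1$ is fixed at its
pure critical value $R_1^*$, eliminating $\bar m$ from Eq.~(\ref{master}) gives
\begin{equation}
R_2=R_2^*-\frac{\pi^2g^2}{2}
\left(Q[R_2]-\frac{\dot R_2}{\dot R_1}\,Q[R_1]\right)+O(g^3).
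\label{second}
\end{equation}
The divergent part of $Q[f]$ is proportional to $\dot f$ and cancels in this
combination.

We turn to the specific heat. By Eq.~(\ref{var}),
$\partial_m[W]=\dot W(\bar m)+O(g^2)$, and by Eq.~(\ref{mbar}),
$d\bar m/dm=(1+\pi g\ddot W)^{-1}$. With $\theta=dm/d\beta$ in lattice units,
we have at fixed $R_\xi$, to first order in the bare coupling,
\begin{equation}
C_h=\frac{\theta^2\,\ddot W}{1+\pi g\ddot W}+{\rm const},\qquad
\frac{R'_\xi}{L}=\frac{\theta\lambda}{1+\pi g\ddot W},\qquad
\ddot W=\frac{\ln L}{2\pi}+{\rm const}.
\end{equation}
Hence
\begin{equation}
\frac{dC_h/d\ln L}{(R'_\xi/L)^2}=\frac{1}{2\pi\lambda^2}+O(g^2).
\label{Kformula}
\end{equation}
The derivative removes the background, and the normalization of the thermal
field cancels. The ratio is therefore a function of the running coupling alone,
and we have shown that its linear term vanishes. This is Eq.~(\ref{m4}).

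\subsection{Irrelevant operators and power corrections}
\label{irr}

We first consider operators of the pure model summed over replicas, using the
standard zero-mode treatment of current-current perturbations.\cite{RMLF} With
$\varepsilon_a=i\psi_a\bar\psi_a$ and $J^{ab}=i\psi_a\psi_b$, we have
$\Phi_2=-2\sum_{a<b}J^{ab}\bar J^{ab}$. The coefficient of $|z|^{-2}$ in the
operator product is $\hat b=-2\sum_{a<b}J_0^{ab}\bar J_0^{ab}$.

If replica $a$ carries a field of the spin family, $\psi_a$ has integer modes.
The currents $J^{ab}$ then have half-integer modes and no zero mode. The other
replicas are in the vacuum, which the remaining zero modes annihilate. So $b=0$
for the whole spin family.

The identity and energy families are spanned by products of $k$ derivatives of
$\psi$ and $\bar k$ derivatives of $\bar\psi$, with $k$ and $\bar k$ both even
or both odd, respectively. The zero modes rotate the replica index of each
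fermion, so
\begin{equation}
\hat b=2\sum_{i=1}^{k}\sum_{j=1}^{\bar k}\left(\Theta_{ij}-\Pi_{ij}\right).
\end{equation}
Here $\Pi_{ij}$ exchanges the indices of the $i$th holomorphic and the $j$th
antiholomorphic fermion. The operator $\Theta_{ij}$ contracts these indices and
replaces them by a pair summed over replicas. In $\sum_a{\cal O}_a$ all indices
are equal, so each $\Pi_{ij}$ acts as 1. The $\Theta_{ij}$ produce operators
with a summed pair, and such operators span an invariant subspace. For
$k+\bar k>2$ this subspace does not contain $\sum_a{\cal O}_a$, whose index
tensor has a nonzero traceless part. The mixing is thus triangular, with
diagonal entry $-2k\bar k$. For $k=\bar k=1$ the contraction gives $n\to0$, and
the entry is the same. We conclude that
\begin{equation}
\frac{du}{dl}=\left(y-\frac{k\bar k}{2}\,g\right)u .
\end{equation}
At this order disorder couples to the whole energy family, and to the identity
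family exactly when $k\bar k\neq0$. The coupling of $T\bar T$ scales as
$L^{-2}(\ln L)^{-2}$. The spin-four operators that describe the lattice
anisotropy have $k\bar k=0$ and acquire no logarithm.

Larger corrections come from operators that involve several replicas. Apart
from total derivatives, the lattice symmetries allow two with $\omega=1$ and
none with a smaller positive $\omega$. The first is $\Phi_3$, of dimension 3,
generated by the third cumulant of the disorder. The second is
\begin{equation}
S_a=\sigma_a\sum_{b\ne a}\varepsilon_b ,
\end{equation}
of dimension $9/8$. It enters the lattice spin as $\sigma_a+u_SS_a$, because
the local amplitude of the spin is correlated with the local temperature. The
counting below Eq.~(\ref{oneloop}) gives $b=6(n-3)$ and $b=2(n-2)$,
respectively, in agreement with Refs.~\onlinecite{Ludwig,DC}. Therefore
\begin{equation}
u_3\sim g^{9/2}/L,\qquad u_S\sim g/L .
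\end{equation}

The effect of $u_S$ at lowest order follows by factorizing over replicas. The
moment $[\mu_k]$ is multiplied by $1-k\varepsilon_0u_S$, and $G$ by
$1-2\varepsilon_0u_S$, so that $U_4$ and $R_\xi$ are unaffected. In $[\mu_2^2]$
one of the other replicas carries the squared magnetization, and there
$\varepsilon$ averages to $\varepsilon_0+2\pi\kappa$. The factor is then
$1+4(2\pi\kappa-\varepsilon_0)u_S$. Thus
$\delta U_{22}=8\pi\kappa u_S\propto g/L$, which is Eq.~(\ref{m5}).

The $1/L$ term can be checked on the lattice, in the $\pm J$ model at first
order in $1-p$. Reversing one bond multiplies the Boltzmann weight by a
constant times $1-\tau s$, where $s=\sigma_x\sigma_y$ and $\tau=\tanh2\beta$.
By symmetry, each of the $2L^2$ bonds changes $\mu_2$ by the same amount,
$-\tau\,\partial_\beta\mu_2/[2L^2(1-\tau\langle s\rangle)]$. For any $L$ we
obtain
\begin{equation}
\lim_{p\to1}\frac{U_{22}}{1-p}=
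\frac{\tau^2}{2(1-\tau\langle s\rangle)^2}
\left(\frac{\partial_\beta\ln\chi}{L}\right)^2 .
\end{equation}
At $\beta_{\rm Is}$ we have $\tau=1/\sqrt2$ and
$\langle s\rangle\simeq1/\sqrt2+\varepsilon_0/(\pi L)$.\cite{FF} Also
$\partial_\beta\ln\chi\simeq4\kappa L-\sqrt2$, because to first order in
$\beta-\beta_{\rm Is}$ the magnetic scaling field is proportional to
$h(\sinh2\beta)^{-1/4}$.\cite{CHPV} The limit is therefore
$16\kappa^2(1+A_0/L+\cdots)$, with
\begin{equation}
A_0=\frac{2\sqrt2\,\varepsilon_0}{\pi}-\frac{1}{\sqrt2\,\kappa}=-1.739 ,
\label{A0}
\end{equation}
where we used the constants computed next.

\section{Computation of the universal amplitudes}
\label{amp}

\subsection{The susceptibility and its variance}

We use the torus correlators of Ref.~\onlinecite{DSZ}, normalized as in
Ref.~\onlinecite{SS}; see Ref.~\onlinecite{BI} for a rigorous treatment. Let
$\theta_\nu$ be the Jacobi functions for the square torus and
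$\vartheta(z)=\theta_1(z)/\theta_1'(0)$. For spins at $\pm v$, with $z=2v$,
\begin{eqnarray}
&&G(z)=\sum_{\nu=1}^4G_\nu,\qquad
G_\nu=\frac{|\theta_\nu(v)|\,|\vartheta(2v)|^{-1/4}}
{\theta_2(0)+\theta_3(0)+\theta_4(0)},\\
&&\langle\sigma\sigma\varepsilon(y)\rangle=\sum_{\nu=1}^4G_\nu\,
\frac{|\theta_\nu(y)|^2\,|\vartheta(2v)|}
{2\,|\theta_\nu(v)|^2\,|\vartheta(y-v)\vartheta(y+v)|}.
\end{eqnarray}
The second formula follows by fusing two spins in the four-spin function,
Eq.~(2.5) of Ref.~\onlinecite{SS}.

In terms of the Weierstrass function,
$|\wp'(v)|=|\vartheta(2v)/\vartheta(v)^4|$ and
$|\wp(y)-\wp(v)|=|\vartheta(y-v)\vartheta(y+v)|/|\vartheta(v)\vartheta(y)|^2$.
The $\nu=1$ terms become
\begin{equation}
G_1=\varepsilon_0|\wp'(v)|^{-1/4},\qquad
\langle\sigma\sigma\varepsilon(y)\rangle_1=
\frac{G_1\,|\wp'(v)|}{2\,|\wp(y)-\wp(v)|},
\end{equation}
and the other three follow by shifting $v$ and $y$ by a half period. Here
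\begin{equation}
\varepsilon_0=\frac{\varpi}{1+2^{3/4}}=0.977726,\qquad
\varpi=\frac{\Gamma(1/4)^2}{\sqrt{8\pi}}=2.622058 .
\end{equation}
That this constant equals $\langle\varepsilon\rangle$ follows from the
short-distance expansion of $G$.

Set $\zeta=\wp(v)/\varpi^2$ and $P(\zeta)=\zeta(\zeta^2-1)$, so that
$\wp'^2=4\varpi^6P$. We have $2\pi\dot G=\int d^2y\,
\langle\sigma\sigma\varepsilon(y)\rangle-\varepsilon_0G$. Taking
$\wp(y)/\varpi^2$ as the integration variable gives
\begin{equation}
2\pi\dot G(z)=\frac{\varepsilon_0}{(2\varpi^3)^{1/4}}\sum|P(\zeta)|^{-1/8}
\left[\frac{|P(\zeta)|^{1/2}I(\zeta)}{2\varpi}-\varepsilon_0\right].
\label{Gdot}
\end{equation}
The sum runs over the four values $\zeta$, $-1/\zeta$, $(\zeta+1)/(\zeta-1)$,
and $(1-\zeta)/(1+\zeta)$. The same expression without the bracket is $G$. The
remaining integral is
\begin{equation}
I(\zeta)=\int\frac{d^2\zeta'}{|P(\zeta')(\zeta'-\zeta)|}
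=\sqrt2\,\pi^2\,{\rm Re}\left[H(\zeta^2)\overline{H(1-\zeta^2)}\right],
\end{equation}
where $H(t)={}_2F_1(\frac14,\frac34;1;t)$. Indeed, $I$ is half the area of the
period parallelogram of the elliptic curve branched at $0,\pm1,\zeta$. In terms
of complete elliptic integrals of parameter $2\zeta/(1+\zeta)$, this is
$8\,{\rm Re}({\bf K}\overline{{\bf K}'})/|1+\zeta|$. The standard quadratic
transformations give ${\bf K}=\frac\pi2(1+\zeta)^{1/2}H(\zeta^2)$ and
${\bf K}'=\frac\pi2[(1+\zeta)/2]^{1/2}H(1-\zeta^2)$.

When we integrate over $z$, the four terms together let $v$ cover the torus,
with $d^2v=d^2\zeta/(4\varpi^2|P|)$. With $t=\zeta^2$ we obtain
\begin{equation}
\chi=2^{-1/4}\varpi^{-11/4}\varepsilon_0\,{\cal D},\qquad
\kappa=\frac1{2\pi}\left(\frac{\pi^2\,{\cal N}}{\sqrt2\,\varpi\,{\cal D}}
-\varepsilon_0\right),
\label{kappa}
\end{equation}
where, with $\gamma(x)=\Gamma(x)/\Gamma(1-x)$,
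\begin{eqnarray}
&&{\cal D}=\int d^2t\,|t|^{-25/16}|1-t|^{-9/8}
=\pi\gamma(\tfrac7{32})\gamma(\tfrac7{16})\gamma(\tfrac{11}{32})=26.74973,\\
&&{\cal N}=\int d^2t\,|t|^{-21/16}|1-t|^{-5/8}\,
{\rm Re}\left[H(t)\overline{H(1-t)}\right].
\end{eqnarray}
This gives $\chi=1.552433$, in agreement with Eq.~(\ref{SSval}).

We reduce ${\cal N}$ to real integrals, in the manner of Dotsenko and
Fateev.\cite{DF} Let $\alpha_1=11/32$ and $\alpha_2=11/16$. In the upper half
plane define the two-component function
\begin{equation}
\Psi(t)=\int_0^tds\,s^{\alpha_1-1}(1-s)^{\alpha_2-1}\big(H(s),\,H(1-s)\big),
\end{equation}
and let $X=\Psi(1)$ and $Y=\Psi(\infty)$, both of which are finite. With
$\Omega(U,V)={\rm Im}(\bar U_1V_2+\bar U_2V_1)$, Green's theorem gives
${\cal N}=\frac12\int\Omega(\Psi,d\Psi)$ along the real axis.

Just above the axis, ${\rm Im}\,H(1-t)=-H(t)/\sqrt2$ for $t<0$, and
${\rm Im}\,H(t)=H(1-t)/\sqrt2$ for $t>1$. Therefore $\Psi$ for $t<0$, and
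$\Psi-X$ for $t>1$, lie respectively in the real planes
\begin{equation}
e^{i\pi\alpha_1}\left(c_1,\;r_1-ic_1/\sqrt2\right),\qquad
-e^{-i\pi\alpha_2}\left(r_2+ic_2/\sqrt2,\;c_2\right),\qquad
c_j,r_j\in\mathbb R .
\end{equation}
For $0<t<1$, $\Psi$ lies in $\mathbb R^2$. The form $\Omega$ vanishes on each
of these three planes, so ${\cal N}=\frac12\Omega(X,Y)$.

Now let $c_j,r_j$ be the coordinates of $Y$ and $Y-X$ in the two planes, and
put $x_1=X_1\sin\pi\alpha_2$ and $x_2=X_2\sin\pi\alpha_1$. Then
${\cal N}=\frac12(x_1c_2+x_2c_1)$. Writing $X=Y-(Y-X)$ and using that $X$ is
real, we find
\begin{equation}
x_1=\frac{c_2}{\sqrt2}-c_1\sin\frac{\pi}{32},\qquad
x_2=\frac{c_1}{\sqrt2}-c_2\sin\frac{\pi}{32}.
\end{equation}
Solving for $c_1$ and $c_2$, and computing $X$ by Euler's integral, gives
\begin{eqnarray}
&&{\cal N}=\frac{(x_1^2+x_2^2)/\sqrt2+2x_1x_2\sin(\pi/32)}{\cos(\pi/16)},
\label{Nclosed}\\
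&&X_j=B(\alpha_1,\alpha_2)\;
{}_3F_2\left(\tfrac14,\tfrac34,\alpha_j;1,\tfrac{33}{32};1\right).
\end{eqnarray}
The beta function equals $3.479612$. Summing ten terms of each series and the
asymptotic expansion of its tail, we find that the two ${}_3F_2$ equal
$1.147498$ and $1.526362$. Hence ${\cal N}=26.87239$ and
\begin{equation}
\kappa=0.269939,\qquad C_{22,1}=\pi\kappa^2=0.228919,\qquad
\tfrac12\varepsilon_0\kappa=0.13196 .
\end{equation}

\subsection{The slope of $R_\xi$}

To obtain $\lambda$ we need a Fourier coefficient of Eq.~(\ref{Gdot}), which we
compute from a $4\times4$ grid. By symmetry there are five distinct points
besides the origin, where $\dot G=0$:
\begin{equation}
\begin{array}{c|ccccc}
z&(\frac14,0)&(\frac12,0)&(\frac14,\frac14)&(\frac12,\frac14)&
(\frac12,\frac12)\\ \hline
\dot G&0.39182&0.44338&0.43052&0.45670&0.46886
\end{array}
\end{equation}
The discrete transform at ${\bf j}$ is the sum of the exact coefficients over
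${\bf j}+4\mathbb Z^2$. For ${\bf j}={\bf 0}$ or $(1,0)$ the unwanted terms
have $|{\bf j}|\ge3$ and are controlled by the singularity at the origin.

We have $I\simeq\pi\ln(64/|t|)$ for $t\to0$, $I\simeq\pi\ln(64/|1-t|)$ for
$t\to1$, and $I\simeq2\varpi^2/|\zeta|$ for $\zeta\to\infty$.
Equation~(\ref{Gdot}) then gives
\begin{equation}
\dot G=r^{3/4}\left(d-\tfrac12\ln r\right)+O(r^{15/4}),\qquad
d=\frac12\ln\frac8\varpi-\frac{\varepsilon_0\ln2}{4\varpi}
-\frac{\varepsilon_0^2}{4\pi}=0.417053 .
\end{equation}
The transform of this singularity is
$-0.031345\,|{\bf j}|^{-11/4}(0.70776+\frac12\ln|{\bf j}|)$, and the neglected
terms are smaller by a factor of order $|{\bf j}|^{-3}$.

For ${\bf j}={\bf 0}$ the discrete transform is $0.40449$ and the unwanted
terms sum to $-0.01457$. Hence $\dot\chi=0.41906$, which agrees to all five
digits with $\kappa\chi$ and checks Eq.~(\ref{Nclosed}) independently. For
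${\bf j}=(1,0)$ the two numbers are $-0.03741$ and $-0.01512$, so that
$\partial_m\widetilde G_{(1,0)}=-0.02229$. Finally,
\begin{equation}
\lambda=\frac{\chi}{8\pi^2R_{\rm Is}\widetilde G_{(1,0)}}
\left(\kappa-\partial_m\ln\widetilde G_{(1,0)}\right)=0.3493(1),
\end{equation}
where the error is estimated from the check at ${\bf j}={\bf 0}$. Inserting
$\lambda$ in Eqs.~(\ref{first}) and (\ref{Kformula}) gives the constants in
Eqs.~(\ref{m3}) and (\ref{m4}).

\subsection{A second-order amplitude}

Equation~(\ref{second}) can be evaluated in closed form for ratios of partition
functions with periodic (p) and antiperiodic (a) boundary conditions. These
partition functions are $\sum_\nu\eta_\nu Z_\nu$, with signs $\eta=(+,+,+,+)$,
$(-,+,+,-)$, and $(-,+,-,+)$ for pp, ap, and aa.\cite{FF,DSZ} The term $Z_1$ is
odd in $m$ and the others are even. At $m=0$ the weights
$w_\nu=Z_\nu/Z_{\rm pp}$ are $w_3=1/(1+2^{3/4})$ and $w_2=w_4=(1-w_3)/2$. For
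$\nu=2,3,4$, the energy correlator in sector $\nu$ is $|\wp-e_\nu|$, with
$e_3=0$ and $e_2=-e_4=\varpi^2$.

For $f=\sum_\nu\eta_\nu Z_\nu/Z_{\rm pp}$, differentiation gives
$\dot f=\dot W(\eta_1-f)$ and
\begin{eqnarray}
&&Q[f]=\sum_{\nu=2}^4w_\nu(\eta_\nu-f)\,Q_\nu-2\dot W\ddot W\dot f,\\
&&Q_\nu=\frac1{16\pi^4}\int d^2x\,|\wp(x)-e_\nu|
\Big(\sum_{\mu=2}^4w_\mu|\wp(x)-e_\mu|-\varepsilon_0^2\Big).
\end{eqnarray}
Since $\sum_\nu w_\nu(\eta_\nu-f)=0$ and $Q_2=Q_4$, only $Q_3-Q_2$ enters.
Excluding a small disk $|x|<r_0$, we have
\begin{eqnarray}
&&\int d^2x\,|\wp-e_\nu||\wp-e_\mu|
=\frac{\pi}{r_0^2}+\delta_{\mu\nu}(e_\nu^2-\pi^2),\\
&&\int d^2x\,\big(|\wp-e_3|-|\wp-e_2|\big)=-\pi\ln2 .
\end{eqnarray}
The first integral for $\mu\ne\nu$, and the second one, are elementary in the
variable $\wp$. The case $\mu=\nu$ follows from Green's theorem applied to the
Weierstrass zeta function, whose quasi-periods are $\pi$ and $-i\pi$. Therefore
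\begin{equation}
Q_3-Q_2=\frac{\pi\varepsilon_0^2\ln2-w_3\pi^2-w_2(\varpi^4-\pi^2)}{16\pi^4}
=-0.0085498 .
\end{equation}
At fixed $[Z_{\rm ap}/Z_{\rm pp}]=w_3$, Eq.~(\ref{second}) gives
\begin{eqnarray}
\left[\frac{Z_{\rm aa}}{Z_{\rm pp}}\right]
&=&1-2w_3+2\pi^2\,\frac{w_3(1-w_3)}{1+w_3}\,(Q_3-Q_2)\,g^2+O(g^3)\nonumber\\
&=&0.254230-0.028746\,g^2+O(g^3).
\end{eqnarray}
The cancellation of the linear term thus does not extend to second order.

\section{Comparison with Monte Carlo data}
\label{MC}

All data below are taken from Table I of Ref.~\onlinecite{HPPV} and refer to
fixed $R_\xi=R_{\rm Is}$.

\subsection{Universal amplitudes}

Since $R'_\xi\propto Lg^{1/2}$, the effective exponent
$1/\nu_{\rm eff}=\log_2[R_\xi'(2L)/R_\xi'(L)]$ equals $1-g/2+O(g^2)$. We can
therefore estimate $C_{22,1}$ and $K$ without any fit, from
\begin{equation}
C_{\rm eff}=\frac{\sqrt{U_{22}(L)U_{22}(2L)}}{2(1-1/\nu_{\rm eff})},\qquad
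K_{\rm eff}=\frac{2L^2\,[C_h(2L)-C_h(L)]}{R_\xi'(L)R_\xi'(2L)\ln2}.
\end{equation}
Table~\ref{t1} lists the three largest pairs of sizes for each model. For the
largest pair, $C_{\rm eff}$ is within 2\% of $C_{22,1}$ in all three models,
although a correction of relative order $g$ is expected. The estimates
$K_{\rm eff}$ approach $K$ from above. They have $1/L$ corrections, because the
pseudocritical temperature varies with $L$. A linear extrapolation in $1/L$ of
the last two values gives about $1.39$ for the RSIM at $p=0.7$ and $1.33$ for
the $\pm J$ model.

\begin{table}
\caption{Effective amplitudes. The predicted limits are $C_{22,1}=0.228919$ and
$K=1.305(1)$.}
\label{t1}
\begin{ruledtabular}
\begin{tabular}{lrll}
Model&$L$&$C_{\rm eff}$&$K_{\rm eff}$\\ \colrule
RSIM, $p=0.9$&64&0.242(6)&1.36(1)\\
&128&0.234(5)&1.33(1)\\
&256&0.233(5)&1.33(2)\\ \colrule
RSIM, $p=0.7$&32&0.245(2)&2.00(1)\\
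&64&0.229(2)&1.71(1)\\
&128&0.226(2)&1.55(1)\\ \colrule
$\pm J$, $p=0.95$&16&0.210(1)&1.509(3)\\
&32&0.230(1)&1.453(3)\\
&64&0.230(2)&1.389(4)
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Corrections as a function of $L$}

Define $\hat g=U_{22}/[C_{22,1}(1+A/L)]$. Equations (\ref{flow}) and (\ref{m5})
imply that
\begin{equation}
\Lambda=\frac1{\hat g}-\frac12\ln\frac{\hat g}{1-\hat g/2}-b_4\,\hat g-\ln L
\end{equation}
is independent of $L$, up to $O(g^2)$ and subleading power corrections. Here
$b_4$ is a universal higher-order coefficient that we have not computed.

Table~\ref{t2} shows $\Lambda$ for $b_4=4$, a value chosen by inspection and
used for both models. With $A=0$, $\Lambda$ drifts in opposite directions in
the two models. The increments roughly halve when $L$ doubles, as expected for
$\omega=1$; for $\omega=2$ they would fall by a factor of four. We then adjust
$A=1.7$ for the RSIM, and take $A=A_0$ from Eq.~(\ref{A0}) for the $\pm J$
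model. Nine of the ten values are constant within errors, and the tenth
deviates by about two standard deviations. The success of $A_0$ at $p=0.95$ may
be partly accidental, since Eq.~(\ref{A0}) holds for $p\to1$. For the RSIM at
$p=0.7$, where $\hat g\gtrsim0.2$, the choice $A=1$ leaves a drift of about
$-0.03$ per doubling, presumably from higher orders in $g$.

The fits of Ref.~\onlinecite{HPPV} that gave the wrong sign for the cubic term
of Eq.~(\ref{flow}) did not include a $1/L$ correction. Table~\ref{t2} shows
that, when it is included, the same data are consistent with the predicted sign
and with the exact value of $C_{22,1}$.

\begin{table}
\caption{The quantity $\Lambda$ for $b_4=4$, without and with the $1/L$ term.
The errors are similar in the two cases and are shown once.}
\label{t2}
\begin{ruledtabular}
\begin{tabular}{rllll}
&\multicolumn{2}{c}{RSIM, $p=0.9$}&\multicolumn{2}{c}{$\pm J$, $p=0.95$}\\
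$L$&$A=0$&$A=1.7$&$A=0$&$A=-1.74$\\ \colrule
16&2.792&3.501(7)&3.038&2.270(5)\\
32&3.111&3.507(9)&2.660&2.268(5)\\
64&3.289&3.505(15)&2.472&2.266(10)\\
128&3.393&3.510(18)&2.364&2.255(14)\\
256&3.486&3.549(18)&&\\
512&3.472&3.506(20)&&
\end{tabular}
\end{ruledtabular}
\end{table}

\end{document}
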